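\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{float}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Hp}{\mathcal{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\up}{\mathsf{U}}
\newcommand{\dn}{\mathsf{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arch}{arch}
\DeclareMathOperator{\ar}{ar}
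\DeclareMathOperator{\inw}{in}

\title{\bfseries ODD FLOOR DIAGRAMS AND LABELED TAMARI~INTERVALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
We solve a problem of Fomin and Mikhalkin by proving that the number of labeled floor diagrams of degree $d$ and genus zero whose edge weights are all odd is $\frac1d\sum_{0\le k<d/2}(-1)^k\binom dk(d-2k)^{d-1}$. For the proof we give an edge of weight $w$ the factor $1+q+\cdots+q^{w-1}$. A Lax pair for the generating function of rooted diagrams leads to a functional equation, which we solve at $q=-1$. For general $q$, we show that the weighted count of diagrams enumerates labeled Tamari intervals by the length of a longest chain. We also determine the generating function of the diagrams whose edge weights all equal one.
\end{abstract}

\medskip

\section{Introduction}
Floor diagrams were introduced by Brugall\'e and Mikhalkin~\cite{BM} as a combinatorial form of the tropical enumeration of curves~\cite{Mik05}. When their markings are counted with suitable multiplicities, the diagrams of genus zero give both the Gromov--Witten invariants and the Welschinger invariants of the projective plane. Every diagram contributes to the complex count. A diagram contributes to the signed count of real curves through real points only if all its edge weights are odd. The total number of labeled diagrams of degree $d$ and genus zero is Cayley's number $d^{d-2}$~\cite[Theorem~6.1]{FM}. In this paper we find how many of them have only odd weights.

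Let $\Gamma$ be a tree on $\{1,\ldots,d\}$ whose edges point toward their larger endpoints and carry positive integer weights $w(e)$. The \emph{divergence} $\dv(v)$ is the total weight of the edges leaving $v$ minus the total weight of the edges entering $v$. The weighted tree $\Gamma$ is a \emph{labeled floor diagram} of degree $d$ and genus zero if
\begin{equation}\label{eq:div}
 \dv(v)\le1\qquad\text{for every vertex }v.
\end{equation}
Let $\D_d$ be the set of these diagrams. A diagram is \emph{odd} if all its weights are odd, and $b_d$ denotes the number of odd diagrams in $\D_d$. Figure~\ref{fig:three} lists the elements of $\D_3$. The first and the last are odd, so $b_3=2$.

\begin{figure}[H]
\centering
\begin{tikzpicture}[
  v/.style={circle,draw,minimum size=6mm,inner sep=0pt,font=\small},
  e/.style={-{Stealth[length=1.8mm]},line width=.55pt},
  w/.style={above,font=\small}]
\foreach \n/\s in {a/0,b/4.6,c/9.2}{
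  \node[v] (\n1) at (\s,0) {$1$};
  \node[v] (\n2) at (\s+1.4,0) {$2$};
  \node[v] (\n3) at (\s+2.8,0) {$3$};}
\draw[e] (a1)--node[w]{$1$}(a2); \draw[e] (a2)--node[w]{$1$}(a3);
\draw[e] (b1)--node[w]{$1$}(b2); \draw[e] (b2)--node[w]{$2$}(b3);
\draw[e] (c1) to[bend left=45] node[w]{$1$}(c3); \draw[e] (c2)--node[w]{$1$}(c3);
\end{tikzpicture}
\caption{The labeled floor diagrams of degree $3$ and genus zero.}
\label{fig:three}
\end{figure}

Fomin and Mikhalkin~\cite[Section~7]{FM} posed the problem of finding $b_d$. They computed the values $1,1,2,8,46,352$ for $d\le6$ and noticed that these agree with the alternating sum below. We prove that the agreement holds in every degree.

\begin{theorem}\label{thm:main}
For every $d\ge1$,
\begin{equation}\label{eq:bd}
 b_d=\frac1d\sum_{0\le k<d/2}(-1)^k\binom dk(d-2k)^{d-1}.
\end{equation}
\end{theorem}

We obtain $b_d$ as a value of a polynomial. Write $[w]_q=1+q+\cdots+q^{w-1}$ and set
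\begin{equation}\label{eq:Bd}
 B_d(q)=\sum_{\Gamma\in\D_d}\ \prod_{e}[w(e)]_q .
\end{equation}
Then $B_d(0)=d^{d-2}$. Since $[w]_{-1}$ is $1$ for odd $w$ and $0$ for even $w$, we also have $B_d(-1)=b_d$.

The same polynomial turns out to count the labeled Tamari intervals of Bergeron and Pr\'eville-Ratelle~\cite{BPR}, whose definition is recalled in Section~\ref{sec:tamari}. Bousquet-M\'elou, Chapuy, and Pr\'eville-Ratelle~\cite[Theorem~2]{BCP} proved that there are $2^n(n+1)^{n-2}$ such intervals of size $n$. They also gave a functional equation for the refined count by the length $\dist(P,Q)$ of a longest chain from $P$ to $Q$~\cite[Section~6.4]{BCP}.

\begin{theorem}\label{thm:tamari}
For every $n\ge0$,
\[
 B_{n+1}(q)=\sum_{[P,Q]}q^{\dist(P,Q)},
\]
where the sum is over the labeled Tamari intervals of size $n$.
\end{theorem}

In Section~\ref{sec:recursion} we decompose a diagram at an arbitrary root. In Section~\ref{sec:gf} we turn this decomposition into a differential equation by giving the vertices real labels and splitting the generating function by the sign of an exponent. This device is taken from Han and Sun~\cite[Section~3]{HS}, who used it to count the underlying trees of floor diagrams. The equation that arises here is the periodic Benjamin--Ono equation with discrete Laplacian, studied by Tutiya and Shiraishi~\cite{TS}, and we treat it with a Lax pair. In Section~\ref{sec:main-proof} we derive a functional equation that determines all the polynomials $B_d(q)$, and we solve it at $q=-1$. Section~\ref{sec:tamari} proves a refinement of Theorem~\ref{thm:tamari} that records the divergences. Section~\ref{sec:free} addresses another problem from~\cite[Section~7]{FM}, the enumeration of the diagrams whose weights all equal $1$.

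All series are formal unless stated otherwise, and a prime denotes differentiation with respect to $x$.

\section{A recursion on rooted diagrams}
\label{sec:recursion}
The \emph{slack} of a vertex $v$ in a floor diagram is $s(v)=1-\dv(v)\ge0$. When we cut off a branch, we let its root keep the slack that it had in the whole diagram. This leads to the following objects.

\begin{definition}\label{def:planted}
A \emph{planted diagram} $\Gamma$ is a tree on a finite totally ordered set, with edges pointing toward their larger endpoints, together with positive integer edge weights, a root $r$, and an integer $s(v)\ge0$ at each vertex, such that $s(v)=1-\dv(v)$ for every $v\ne r$. Its \emph{excess} is
\[
 \exc(\Gamma)=1-s(r)-\dv(r).
\]
\end{definition}

A planted diagram of excess zero is a floor diagram with a marked vertex. The divergences sum to zero, so a planted diagram with $n$ vertices has excess $n-\sum_v s(v)\le n$. The weight of an edge is the absolute value of $\sum(1-s(v))$, summed over the side of the edge that does not contain $r$. Hence only finitely many planted diagrams have a given vertex set and a given excess.

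Let $u_1,\ldots,u_m$ be the neighbors of $r$. The component $\Gamma_i$ of $\Gamma-r$ containing $u_i$ is a planted diagram with root $u_i$, with the weights and slacks inherited from $\Gamma$. We call these components the \emph{branches}.

\begin{lemma}\label{lem:branch}
Fix the vertex set and the root $r$. Planted diagrams correspond bijectively to choices of an integer $s(r)\ge0$, a set partition of the nonroot vertices, and a planted diagram $\Gamma_i$ on each block, whose root $u_i$ satisfies
\begin{equation}\label{eq:sign}
 \exc(\Gamma_i)>0\ \text{ if }u_i<r,\qquad \exc(\Gamma_i)<0\ \text{ if }u_i>r.
\end{equation}
The edge joining $u_i$ to $r$ has weight $|\exc(\Gamma_i)|$, and
\begin{equation}\label{eq:exc}
 \exc(\Gamma)=1-s(r)+\sum_i\exc(\Gamma_i).
\end{equation}
\end{lemma}

\begin{proof}
Inside $\Gamma_i$, the divergence at $u_i$ is $1-s(u_i)-\exc(\Gamma_i)$. An edge of weight $w$ joining $u_i$ to $r$ adds $w$ to this number if $u_i<r$ and subtracts $w$ if $u_i>r$. The condition $s(u_i)=1-\dv(u_i)$ in $\Gamma$ therefore says that $\exc(\Gamma_i)=w$ in the first case and $\exc(\Gamma_i)=-w$ in the second. This determines $w$, and $w$ is positive exactly when~\eqref{eq:sign} holds. The conditions at the other nonroot vertices are unchanged. Finally, $\dv(r)=-\sum_i\exc(\Gamma_i)$, which gives~\eqref{eq:exc}.
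\end{proof}

\begin{example}
Give the path $1\to2\to3\to4$ the weights $1,2,1$ and the root $3$. Then $s(1)=s(2)=0$ and $s(4)=2$. The branch on $\{1,2\}$ has excess $2$, and the branch on $\{4\}$ has excess $-1$. The whole diagram has excess $2-s(3)$, which vanishes when $s(3)$ is the actual slack $1-\dv(3)=2$.
\end{example}

\section{A generating function for root rank and excess}
\label{sec:gf}
We first translate Lemma~\ref{lem:branch} into an integral identity with arbitrary edge factors. We then take these factors to be $q$-integers and study the resulting differential equation.

\subsection{The exponential formula}
Let $q,p_0,p_1,\ldots$ be indeterminates, let $K=\Q(q,p_0,p_1,\ldots)$, and fix $\theta_1,\theta_2,\ldots\in K$. For a floor diagram or a planted diagram, put
\[
 \wt(\Gamma)=\prod_e\theta_{w(e)}\prod_v p_{s(v)}.
\]
Let $\mathcal P_{n,j}$ be the set of planted diagrams on $\{1,\ldots,n\}$ with root $j$, and define
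\begin{equation}\label{eq:Fdef}
 F(x,t)=\sum_{n\ge1}z^n\sum_{j=1}^n\frac{x^{j-1}(1-x)^{n-j}}{(j-1)!\,(n-j)!}
 \sum_{\Gamma\in\mathcal P_{n,j}}\wt(\Gamma)\,t^{\exc(\Gamma)}.
\end{equation}
This series lies in the ring $\mathcal R=K[x]((t^{-1}))[[z]]$. For $f\in\mathcal R$, let $f_+$ and $f_-$ be the parts of $f$ with positive and negative powers of $t$. Each coefficient of $z$ in $f_+$ is a polynomial in $t$. Write $F_k(x)=[t^k]F$ and
\[
 \varphi(t)=z\sum_{s\ge0}p_s\,t^{1-s}.
\]
The proof of the next lemma follows the method of~\cite[Section~3]{HS}.

\begin{lemma}\label{lem:exp}
The series $F$ satisfies
\begin{equation}\label{eq:exp}
 F(x,t)=\varphi(t)\exp\!\left(\sum_{k\ge1}\theta_k\,t^k\int_0^xF_k(y)\,dy
 +\sum_{k\ge1}\theta_k\,t^{-k}\int_x^1F_{-k}(y)\,dy\right).
\end{equation}
Its constant term in $t$ does not depend on $x$, and equals
\begin{equation}\label{eq:C}
 C=F_0=\sum_{d\ge1}\frac{z^d}{(d-1)!}\sum_{\Gamma\in\D_d}\wt(\Gamma).
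\end{equation}
\end{lemma}

\begin{proof}
All coefficients are polynomials in $x$, so we may assume $0<x<1$. The fraction in~\eqref{eq:Fdef} is the volume of the set of sequences $0<y_1<\cdots<y_{n-1}<1$ with exactly $j-1$ terms below $x$. Allowing all orders of the $y_i$, we obtain
\[
 F(x,t)=\sum_{m\ge0}\frac{z^{m+1}}{m!}\int_{[0,1]^m}\sum_\Gamma\wt(\Gamma)\,t^{\exc(\Gamma)}\,dy_1\cdots dy_m,
\]
where $\Gamma$ runs over the planted diagrams on $\{x,y_1,\ldots,y_m\}$ with root $x$.

Apply Lemma~\ref{lem:branch}. The root and its slack contribute $\varphi(t)$. For each partition of the indices $1,\ldots,m$, the remaining integral is a product over the blocks. Let $S$ be the argument of the exponential in~\eqref{eq:exp}, and consider a block of size $n$. There are $n$ choices for the index of its root. If that root has label $y$, the diagrams of excess $k$ on the block contribute $(n-1)!\,[z^n]F_k(y)$ after integration over the other labels. We multiply by $\theta_{|k|}t^k$ and integrate over $y<x$ when $k>0$ and over $y>x$ when $k<0$. The block thus contributes $n!\,[z^n]S$, and the exponential formula~\cite[Chapter~II]{FS} gives~\eqref{eq:exp}.

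For each $j$, the elements of $\mathcal P_{d,j}$ of excess zero are the diagrams in $\D_d$. By the binomial theorem, the fractions in~\eqref{eq:Fdef} with $n=d$ sum to $1/(d-1)!$. This proves~\eqref{eq:C}.
\end{proof}

Only diagrams rooted at their largest vertex contribute at $x=1$. Such a planted diagram is a floor diagram with an arbitrary value of $s(r)$, since the largest vertex has no outgoing edge. For $\Gamma\in\D_d$, let $\inw(\Gamma)$ be the total weight of the edges entering $d$. Then
\begin{equation}\label{eq:R}
 F(1,t)=\varphi(t)R(t),\qquad
 R(t)=\sum_{n\ge0}\frac{z^n}{n!}\sum_{\Gamma\in\D_{n+1}}t^{\inw(\Gamma)}\prod_e\theta_{w(e)}\prod_{v=1}^np_{s(v)}.
\end{equation}
At $x=0$, the argument of the exponential in~\eqref{eq:exp} contains only negative powers of $t$, so
\begin{equation}\label{eq:init}
 F_+(0,t)=zp_0t.
\end{equation}

\subsection{A Lax pair}
From here to the end of Section~\ref{sec:tamari}, we take $\theta_w=[w]_q$. Let $\sigma$ be the automorphism of $\mathcal R$ that replaces $t$ by $qt$. Differentiating~\eqref{eq:exp} gives
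\begin{equation}\label{eq:ode}
 (1-q)F'=F\,\bigl(F_+-\sigma F_+-F_-+\sigma^{-1}F_-\bigr).
\end{equation}
Up to a rescaling of $x$, this is equation~(6) of~\cite{TS}.

Let $\Hp=tK[x,t][[z]]$. For $h\in K[x,t][[z]]$, define
\begin{equation}\label{eq:LM}
 Lh=q^{-1}\sigma\bigl((Fh)_+\bigr),\qquad Mh=\bigl((F_-+\sigma F_+)\,h\bigr)_+ .
\end{equation}
Both operators take values in $\Hp$ and raise the order in $z$. In particular, $e^{xL}$ is well defined. Let $L'$ be the operator obtained from $L$ by replacing $F$ with $F'$, so that $(Lh)'=L'h+Lh'$.

Toeplitz operators of this kind are standard in the theory of the Benjamin--Ono equation. Nazarov and Sklyanin~\cite{NS} constructed a Lax operator for the quantum version of~\eqref{eq:ode}. Proposition~\ref{prop:explicit} below is analogous to G\'erard's explicit formula for the classical Benjamin--Ono equation~\cite{Ger}.

\begin{lemma}\label{lem:lax}
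On $\Hp$ we have $(1-q)L'=ML-LM$.
\end{lemma}

\begin{proof}
For $f\in\mathcal R$ and $h\in\Hp$, write $T_fh=(fh)_+$. Then $T_f\,\sigma=\sigma\,T_{\sigma^{-1}f}$. Since $h$ contains only positive powers of $t$,
\[
 T_{fg}h-T_fT_gh=\bigl(f\cdot(gh)_{\le0}\bigr)_+=\bigl(f_+\cdot(g_-h)_{\le0}\bigr)_+,
\]
where the subscript ${\le}\,0$ selects the nonpositive powers. Thus $T_{fg}-T_fT_g$ depends only on $f_+$ and $g_-$. Put $N=F_-+\sigma F_+$. By~\eqref{eq:LM},
\[
 ML-LM=q^{-1}\sigma\,\bigl(T_{\sigma^{-1}N}T_F-T_FT_N\bigr).
\]
In both products, the first symbol has positive part $F_+$ and the second has negative part $F_-$. The two corrections therefore cancel, and
\[
 ML-LM=q^{-1}\sigma\,T_{F(\sigma^{-1}N-N)}.
\]
By~\eqref{eq:ode}, $F(\sigma^{-1}N-N)=(1-q)F'$.
\end{proof}

\begin{proposition}\label{prop:explicit}
The image of the constant series $1$ under $L$ is
\begin{equation}\label{eq:explicit}
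 L1=zp_0\,e^{xL}\,t.
\end{equation}
\end{proposition}

\begin{proof}
Consider the operator $\delta=(1-q)\,\partial_x-M-C$ on $\Hp$. By Lemma~\ref{lem:lax}, it commutes with $L$. We show that both sides of~\eqref{eq:explicit} solve
\begin{equation}\label{eq:linear}
 \delta h=-qLh.
\end{equation}

By~\eqref{eq:LM}, $Mt=t\,\sigma F_+$ and $Lt=t\,(C+\sigma F_+)$. Hence $\delta t=-Lt$, and so $\delta L^nt=-L^{n+1}t$ for all $n\ge0$. Applying $\delta$ to $\sum_n x^nL^nt/n!$ gives
\[
 \delta\bigl(e^{xL}t\bigr)=(1-q)Le^{xL}t-Le^{xL}t=-qLe^{xL}t.
\]

Now let $\psi=L1=q^{-1}\sigma F_+$. Since $F=F_++C+F_-$, we have
\[
 F(F_+-F_-)=F_+^2+CF_+-F_-^2-CF_-.
\]
The positive part of~\eqref{eq:ode} is therefore
\[
 (1-q)F_+'=F_+^2+\bigl(F_+\,\sigma^{-1}F_-\bigr)_++CF_+-\bigl(F\,\sigma F_+\bigr)_+ .
\]
Apply $q^{-1}\sigma$ to both sides. The first two terms on the right become $M\psi$, the third becomes $C\psi$, and the last becomes $-L(\sigma F_+)=-qL\psi$. Thus $\psi$ also solves~\eqref{eq:linear}.

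At $x=0$, both sides of~\eqref{eq:explicit} equal $zp_0t$, by~\eqref{eq:init}. Since $L$, $M$, and $C$ raise the order in $z$, equation~\eqref{eq:linear} expresses $[z^n]h'$ in terms of coefficients of $h$ of lower order. A solution is therefore determined by its value at $x=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main-proof}
In this section we set $x=1$ and $p_s=1$ for all $s$. This is allowed because the coefficients of $F$, and hence the matrix entries of $L$, are polynomials in $x$, $q$, and the $p_s$. By~\eqref{eq:C},
\begin{equation}\label{eq:CB}
 C=\sum_{d\ge1}B_d(q)\frac{z^d}{(d-1)!}.
\end{equation}
We determine $C$ from two relations between the series
\[
 \alpha_n=[t^1]\,L^nt\quad(n\ge0),\qquad \beta_n=[t^1]\,L^n1\quad(n\ge1).
\]
Both $\alpha_n$ and $\beta_n$ lie in $z^n\Q[q][[z]]$, and $\alpha_0=1$.

\begin{lemma}\label{lem:moments}
We have $\beta_1=C$. For every $n\ge1$,
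\begin{equation}\label{eq:moments}
 \beta_n=z\sum_{m\ge0}\frac{\alpha_{n-1+m}}{m!},\qquad
 \alpha_n=\sum_{j=1}^nq^{j-1}\beta_j\,\alpha_{n-j}.
\end{equation}
\end{lemma}

\begin{proof}
The first identity in~\eqref{eq:moments} follows by applying $L^{n-1}$ to~\eqref{eq:explicit} and taking the coefficient of $t$.

We now have $\varphi=zt/(1-t^{-1})$, so~\eqref{eq:R} gives $(1-t^{-1})F=ztR$. Let $h\in K[t][[z]]$. The series $ztRh$ has no constant term in $t$, and hence
\[
 [t^0]\,Fh=[t^1]\,Fh=[t^1]\,Lh.
\]
For $h=1$ this says that $C=\beta_1$. For general $h$ it gives
\[
 L(th)=q^{-1}\sigma\bigl(t\,[t^0]Fh+t\,(Fh)_+\bigr)=t\,[t^1]Lh+qt\,Lh.
\]
In particular, $L(t\,L^j1)=\beta_{j+1}t+qt\,L^{j+1}1$ for $j\ge0$. By induction on $n$,
\[
 L^nt=\sum_{j=1}^nq^{j-1}\beta_j\,L^{n-j}t+q^nt\,L^n1.
\]
For $n\ge1$ the last term is divisible by $t^2$. Taking the coefficient of $t$ gives the second identity.
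\end{proof}

With a new variable $\lambda$, put
\begin{equation}\label{eq:Y}
 Y(\lambda)=1-\sum_{j\ge1}q^{j-1}\beta_j\,\lambda^{-j}.
\end{equation}
Each coefficient of $z$ in $Y$ is a polynomial in $\lambda^{-1}$, and $Y=1+O(z)$. Thus $Y$ is invertible in the ring $\Q[q]((\lambda))[[z]]$, which also contains $e^\lambda$.

\begin{proposition}\label{prop:Y}
We have $C=-[\lambda^{-1}]Y(\lambda)$, and the series
\begin{equation}\label{eq:TQ}
 q\,Y(q\lambda)+\frac{ze^\lambda}{\lambda\,Y(\lambda)}
\end{equation}
contains no negative powers of $\lambda$.
\end{proposition}

\begin{proof}
The first assertion is the identity $\beta_1=C$. The second identity in~\eqref{eq:moments} says that $1/Y(\lambda)=\sum_{n\ge0}\alpha_n\lambda^{-n}$. For $n\ge1$, the coefficient of $\lambda^{-n}$ in~\eqref{eq:TQ} is therefore
\[
 -\beta_n+z\sum_{m\ge0}\frac{\alpha_{n-1+m}}{m!},
\]
which vanishes by the first identity in~\eqref{eq:moments}.
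\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $q=-1$. By Proposition~\ref{prop:Y}, the series
\[
 V(\lambda)=Y(-\lambda)-\frac{ze^\lambda}{\lambda\,Y(\lambda)}=1+O(z)
\]
has no negative powers of $\lambda$. Let $\Pi=Y(\lambda)Y(-\lambda)$, which is even in $\lambda$. Then
\begin{equation}\label{eq:factor}
 V(\lambda)Y(\lambda)=\Pi-\frac{ze^\lambda}{\lambda},\qquad
 V(-\lambda)Y(-\lambda)=\Pi+\frac{ze^{-\lambda}}{\lambda}.
\end{equation}
Multiplying these identities and dividing by $\Pi$, we obtain
\[
 \Pi-\frac{z^2}{\lambda^2\,\Pi}=V(\lambda)V(-\lambda)+z\,\frac{e^\lambda-e^{-\lambda}}{\lambda}.
\]
The right side has no negative powers of $\lambda$. By~\eqref{eq:Y}, the left side is $1$ plus a series with only negative powers of $\lambda$. Both sides therefore equal $1$. In terms of $W=z/(\lambda\Pi)$, this says that $\Pi(1-W^2)=1$, or
\begin{equation}\label{eq:W}
 W=\frac z\lambda\,(1-W^2).
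\end{equation}

The first identity in~\eqref{eq:factor} reads $VY=\Pi\,(1-We^\lambda)$. All four factors are $1+O(z)$, so we may take logarithms and compare coefficients of $\lambda^{-1}$. The series $\log V$ has no negative powers and $\log\Pi$ is even, so neither contributes. Since $[\lambda^{-1}]\log Y=-C$, we find
\begin{equation}\label{eq:Clog}
 C=-[\lambda^{-1}]\log\bigl(1-We^\lambda\bigr)=\sum_{m\ge1}\frac1m\,[\lambda^{-1}]\,W^me^{m\lambda}.
\end{equation}
Lagrange inversion in~\eqref{eq:W} gives
\[
 [z^d]\,W^m=\lambda^{-d}\,\frac md\,[\omega^{d-m}](1-\omega^2)^d.
\]
This equals $\lambda^{-d}\frac md(-1)^k\binom dk$ if $m=d-2k$ for an integer $k\ge0$, and it is zero otherwise. Also, $[\lambda^{-1}]\lambda^{-d}e^{m\lambda}=m^{d-1}/(d-1)!$. By~\eqref{eq:CB} and~\eqref{eq:Clog},
\[
 \frac{b_d}{(d-1)!}=[z^d]\,C=\frac1d\sum_{0\le k<d/2}(-1)^k\binom dk\frac{(d-2k)^{d-1}}{(d-1)!}.\qedhere
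\]
\end{proof}

\begin{example}
The relations~\eqref{eq:moments} determine the $\beta_n$ order by order in $z$. They give $B_1=B_2=1$ and
\[
 B_3(q)=3+q,\qquad B_4(q)=16+11q+4q^2+q^3.
\]
Thus $8$ of the $16$ diagrams of degree $4$ are odd, in agreement with $b_4=\frac14(4^3-4\cdot2^3)$. The first two values beyond degree six are $b_7=3364$ and $b_8=38656$.
\end{example}

\begin{corollary}\label{cor:asymptotic}
For every $d\ge1$,
\[
 b_d=\frac{2^d\,(d-1)!}{\pi d}\int_0^\infty\Bigl(\frac{\sin\xi}{\xi}\Bigr)^d\,d\xi .
\]
As $d\to\infty$, the proportion of odd diagrams in $\D_d$ is asymptotic to $\sqrt3\,(2/e)^d$.
\end{corollary}

\begin{proof}
The integral has the classical value $\frac{\pi}{2^d(d-1)!}\sum_{0\le k<d/2}(-1)^k\binom dk(d-2k)^{d-1}$; see~\cite{MR}. By Laplace's method it is asymptotic to $\int_0^\infty e^{-d\xi^2/6}\,d\xi=\sqrt{3\pi/(2d)}$. It remains to apply Stirling's formula and divide by $d^{d-2}$.
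\end{proof}

\section{Labeled Tamari intervals by distance}
\label{sec:tamari}
We now restore the indeterminates $q$ and $p_s$ and identify the series $R$ in~\eqref{eq:R}.

Write a Dyck path of size $n$ as a word with $n$ up steps $\up$ and $n$ down steps $\dn$. An \emph{arch} is a word $\up A\dn$ in which $A$ is a Dyck path, possibly empty. Every Dyck path $P$ is uniquely a concatenation of arches, and $\arch(P)$ denotes their number. The $i$th up step of $P$ begins a unique factor $\up A\dn$ that is an arch, and we call $\ar_i(P)=\arch(A)$ the \emph{arity} of this step.

A covering relation of the \emph{Tamari order} replaces a factor $\dn S$ by $S\dn$, where $S$ is an arch. In particular, $P\le Q$ implies that $P$ lies weakly below $Q$. An \emph{ascent} is a maximal run of up steps. A \emph{labeled Tamari interval} of size $n$ is an interval $[P,Q]$ together with a labeling of the up steps of $Q$ by $1,\ldots,n$ that increases along each ascent.

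\begin{theorem}\label{thm:refinement}
For every $n\ge0$,
\begin{equation}\label{eq:refinement}
 \sum_{\Gamma\in\D_{n+1}}t^{\inw(\Gamma)}\prod_e[w(e)]_q\prod_{v=1}^np_{s(v)}
 =\sum_{[P,Q]}t^{\arch(P)}\,q^{\dist(P,Q)}\prod_{i=1}^np_{\ar_i(P)},
\end{equation}
where the second sum is over the labeled Tamari intervals of size $n$.
\end{theorem}

Theorem~\ref{thm:tamari} is the case in which $t$ and all the $p_s$ equal $1$. For the proof we use the following decomposition, due to Bousquet-M\'elou, Fusy, and Pr\'eville-Ratelle~\cite{BFP}, in the form given in~\cite[Proposition~7]{BCP}. Take two Tamari intervals $[P_1,Q_1]$ and $[P_2,Q_2]$, possibly of size zero, and a factorization $P_1=AB$ into two Dyck paths. Then
\begin{equation}\label{eq:decomp}
 P=\up A\dn\,B\,P_2,\qquad Q=\up Q_1\dn\,Q_2
\end{equation}
form a Tamari interval, and every interval of positive size arises exactly once in this way.

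If the ascents of $Q$ have lengths $r_1,r_2,\ldots$ from left to right, then $[P,Q]$ has $n!/(r_1!\,r_2!\cdots)$ labelings. Summing over unlabeled intervals of all sizes $n\ge0$, define
\[
 G(y,t)=\sum_{[P,Q]}z^n\,\frac{y^{r_1}}{r_1!\,r_2!\cdots}\,t^{\arch(P)}q^{\dist(P,Q)}\prod_{i=1}^np_{\ar_i(P)},
\]
where the empty interval contributes $1$. The right side of~\eqref{eq:refinement} is $n!\,[z^n]G(1,t)$. When all the $p_s$ equal $1$, the next lemma is the equation of~\cite[Section~6.4]{BCP}. We include a proof because we also record the arities.

\begin{lemma}\label{lem:G}
The series $G$ is the unique element of $K[y,t][[z]]$ satisfying
\begin{equation}\label{eq:G}
 G(0,t)=1,\qquad
 \frac{\partial G}{\partial y}(y,t)=G(1,t)\cdot q^{-1}\sigma\Bigl(\bigl(\varphi(t)\,G(y,t)\bigr)_+\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We first show that, in~\eqref{eq:decomp},
\begin{equation}\label{eq:dist}
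 \dist(P,Q)=\arch(B)+\dist(P_1,Q_1)+\dist(P_2,Q_2).
\end{equation}
Every element of $[P,Q]$ has a decomposition~\eqref{eq:decomp} with the same $Q_1$ and $Q_2$. A covering relation inside $[P,Q]$ cannot move the down step just before $P_2$, since the resulting path would not lie below $Q$. There remain three possibilities. A down step of $P_2$ may move, which is a covering relation for $P_2$ and leaves $A$ and $B$ unchanged. A down step of $A$ or $B$ may move, which is a covering relation for $P_1$ and does not increase $\arch(B)$. Finally, the displayed step $\dn$ may move past the first arch of $B$, which fixes $P_1$ and $P_2$ and lowers $\arch(B)$ by one. Hence no chain is longer than the right side of~\eqref{eq:dist}. This length is attained by making $\arch(B)$ moves of the last kind and then following longest chains in the two smaller intervals.

Next, $\arch(P)=1+\arch(B)+\arch(P_2)$. The first up step of $P$ has arity $\arch(A)$, and the other up steps keep their arities from $P_1$ and $P_2$. The first ascent of $Q$ is one step longer than that of $Q_1$, and the other ascents are inherited from $Q_1$ and $Q_2$. Therefore $\partial G/\partial y$ is the product of $G(1,t)$, which accounts for $[P_2,Q_2]$, and the series obtained from $G(y,t)$ by the linear substitution
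\[
 t^m\longmapsto z\sum_{s=0}^mp_s\,q^{m-s}\,t^{m-s+1}=q^{-1}\sigma\bigl((\varphi\,t^m)_+\bigr).
\]
Here $m=\arch(P_1)$ and $s=\arch(A)$. This proves~\eqref{eq:G}. Since $\varphi=O(z)$, the equation determines $G$ order by order in $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refinement}]
Set $x=1$, so that $Lh=q^{-1}\sigma\bigl((\varphi Rh)_+\bigr)$ by~\eqref{eq:R}. Define
\[
 \widetilde G(y,t)=R(t)\cdot\bigl(e^{(y-1)L}1\bigr).
\]
Then $\widetilde G(1,t)=R(t)$, and $\widetilde G$ satisfies the differential equation in~\eqref{eq:G}. To check the initial value, note that Proposition~\ref{prop:explicit} gives $L\,e^{-L}1=zp_0t$. The operator $q^{-1}\sigma$ is injective and fixes $t$, so
\[
 \bigl(\varphi\,\widetilde G(0,t)\bigr)_+=zp_0t=\varphi_+ .
\]
The map $h\mapsto(z^{-1}\varphi h)_+$ is injective on $K[t]$, because it raises the degree of a nonzero polynomial by one and multiplies its leading coefficient by $p_0$. Applying this to each coefficient of $z$ gives $\widetilde G(0,t)=1$. By Lemma~\ref{lem:G}, $\widetilde G=G$. Hence $R(t)=G(1,t)$, which is~\eqref{eq:refinement}.
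\end{proof}

\begin{example}
For $n=2$, the three diagrams in Figure~\ref{fig:three} contribute $tp_0p_1$, $(1+q)t^2p_0^2$, and $t^2p_0^2$. The Tamari order of size $2$ consists of $P=\up\dn\up\dn$ and $Q=\up\up\dn\dn$, with $P<Q$. The interval $[P,P]$ has two labelings and contributes $2t^2p_0^2$, while $[P,Q]$ contributes $qt^2p_0^2$ and $[Q,Q]$ contributes $tp_0p_1$. Both totals are $tp_0p_1+(2+q)t^2p_0^2$.
\end{example}

\begin{corollary}\label{cor:special}
For every $d\ge1$,
\[
 \sum_{\Gamma\in\D_d}\ \prod_ew(e)=2^{d-1}d^{\,d-3}.
\]
Among the labeled Tamari intervals of size $d-1$, the number with $\dist(P,Q)$ even minus the number with $\dist(P,Q)$ odd is the right side of~\eqref{eq:bd}.
\end{corollary}

\begin{proof}
For the first assertion, set $q=1$ in Theorem~\ref{thm:tamari} and use the count $2^n(n+1)^{n-2}$ of~\cite[Theorem~2]{BCP}. For the second, set $q=-1$ and use Theorem~\ref{thm:main}.
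\end{proof}

\section{Multiplicity-free diagrams}
\label{sec:free}
A floor diagram is \emph{multiplicity-free} if all its weights equal $1$. Let $m_d$ be the number of such diagrams in $\D_d$. We do not have a single sum like~\eqref{eq:bd} for $m_d$, but Lemma~\ref{lem:exp} gives the inverse of its generating function explicitly. Put
\[
 H(u,v)=\sum_{\substack{i,j\ge0\\ j\le i+1}}\frac{u^iv^j}{i!\,j!},\qquad E(u,v)=H(u,v)-1-u-v.
\]

\begin{theorem}\label{thm:free}
The series $\sum_{d\ge2}m_d\,z^{d-1}/(d-1)!$ is the compositional inverse of
\begin{equation}\label{eq:Z}
 Z(\eta)=\sum_{n\ge1}c_n\frac{\eta^n}{n!},\qquad
 c_n=\sum_{k=0}^{n-1}\frac{(-1)^k}{k!}\sum_{i+j=n+k-1}i!\,j!\;[u^iv^j]\,E(u,v)^k.
\end{equation}
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:exp}, take $\theta_1=1$, $\theta_w=0$ for $w\ge2$, and $p_s=1$ for all $s$. Put $u(x)=\int_0^xF_1(y)\,dy$ and $v(x)=\int_x^1F_{-1}(y)\,dy$. Then~\eqref{eq:exp} becomes
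\[
 F=\frac{zt}{1-t^{-1}}\exp\bigl(ut+vt^{-1}\bigr).
\]
The coefficients of $t^0$ and $t^1$ give $C=zH(u,v)$ and $u'=zH_v(u,v)$, where the subscript denotes a partial derivative. Let $\mu(z)$ be the series in the theorem. By~\eqref{eq:C}, $H(u(x),v(x))=1+\mu$. We have $u(0)=0$ and $v(1)=0$. Since $H(u,0)=e^u$, it follows that $u(1)=\log(1+\mu)$.

As $H$ is entire and $H_v(0,0)=1$, there is a unique power series $\gamma(u,\eta)$ without constant term such that $H(u,\gamma)=1+\eta$, and it converges near the origin. It satisfies $\gamma_\eta=1/H_v(u,\gamma)$, and $v(x)=\gamma(u(x),\mu)$. Hence $\gamma_\eta(u(x),\mu)\,u'(x)=z$. Integrating from $x=0$ to $x=1$ gives $z=J(\mu)$, where
\[
 J(\eta)=\int_0^{\log(1+\eta)}\gamma_\eta(u,\eta)\,du
 =\frac{d}{d\eta}\int_0^{\log(1+\eta)}\gamma(u,\eta)\,du.
\]
The second equality holds because $\gamma$ vanishes at the upper limit.

It remains to show that $J=Z$. For small $\eta>0$, the last integral is the area of the region defined by $u,v\ge0$ and $H(u,v)\le1+\eta$. In the coordinates $u=\rho\xi$ and $v=\rho(1-\xi)$, the area element is $\rho\,d\rho\,d\xi$. The region is given by $0\le\xi\le1$ and $0\le\rho\le r$, where $r=r(\eta,\xi)$ solves $r=\eta-E(r\xi,r(1-\xi))$. Lagrange's formula gives
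\[
 J(\eta)=\int_0^1r\,\frac{\partial r}{\partial\eta}\,d\xi
 =\sum_{k\ge0}\frac{(-1)^k}{k!}\,\frac{d^k}{d\eta^k}\int_0^1\eta\,E\bigl(\eta\xi,\eta(1-\xi)\bigr)^k\,d\xi .
\]
By the beta integral, a monomial $u^iv^j$ of $E^k$ contributes $i!\,j!\,\eta^{i+j+1}/(i+j+1)!$ to the last integral. Its $k$th derivative is $i!\,j!\,\eta^n/n!$ with $n=i+j+1-k$. Every monomial of $E^k$ has degree at least $2k$, so $k\le n-1$. This gives~\eqref{eq:Z}.
\end{proof}

\begin{example}
Formula~\eqref{eq:Z} gives $(c_1,\ldots,c_5)=(1,-2,5,-16,65)$. The inverse of $Z$ is therefore
\[
 z+2\,\frac{z^2}{2!}+7\,\frac{z^3}{3!}+36\,\frac{z^4}{4!}+245\,\frac{z^5}{5!}+O(z^6).
\]
Thus $m_1,\ldots,m_6$ are $1,1,2,7,36,245$, in agreement with~\cite[A180271]{OEIS}.
\end{example}

Theorem~\ref{thm:refinement} shows that labeled Tamari intervals of size $n$ are equinumerous with diagrams in $\D_{n+1}$ in which each edge $e$ carries an integer from $\{0,\ldots,w(e)-1\}$. We leave open the construction of a direct bijection that sends the distance to the sum of these integers.

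\end{document}
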